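\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\def\PP{\mathbb P}\def\RR{\mathbb R}\def\EE{\mathbb E}\def\ZZ{\mathbb Z}
\def\E{\mathcal E}\def\H{\mathcal H}\def\L{\mathcal L}\def\V{\mathcal V}\def\T{\mathcal T}
\def\G{\Gamma}\def\O{\Omega}\def\p{\partial}\def\eps{\varepsilon}
\def\bn{\bar\nu}\def\one{\mathbf 1}

\title{Speed of convergence in the law of large numbers\\ for maximal flows in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Put i.i.d. capacities, bounded away from $0$ and $\infty$, on the edges of $\ZZ^d/n$, $d\ge3$. The laws of large numbers for maximal flows, from Kesten's to that of Cerf and Th\'eret for general domains, come with no error term. We prove that the flow through a Lipschitz domain converges at a polynomial speed. For the flow which defines the flow constant $\nu$, whose size is $n^{d-1}$, we prove that the error is $O(n^{d-2+1/d})$ in every direction. In almost every direction it is $O(n^{d-2})$ if $d\ge5$, which is the optimal order, and $O(n^2\log n)$ if $d=4$. The disorder need not be weak, and nothing is assumed on the shape of $\nu$.

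\section{First definitions and main results}

Let $d\ge3$. The nearest neighbour edges $e$ of $\ZZ^d/n$ carry independent capacities $t(e)$ with common law $\Lambda$. We assume throughout that
$$\Lambda([a,b])=1\quad\text{for some }0<a\le b<\infty .$$
The ratio $b/a$ is arbitrary, and $\Lambda$ may have atoms. Let $C$ be a finite set of vertices and $F_1,F_2$ two disjoint subsets of $C$. By the max-flow min-cut theorem, the maximal flow from $F_1$ to $F_2$ in $C$ is the minimum, over the sets $B$ with $F_1\subset B\subset C\smallsetminus F_2$, of the total capacity of the edges of $C$ having exactly one endpoint in $B$. We say that these edges are \emph{cut} by $B$.

Let $A$ be a non degenerate hyperrectangle of dimension $d-1$ with unit normal $v$, let $h>0$, and set $\cyl(A,h)=A+[-h,h]v$. The hyperplane spanned by $A$ splits into two parts the vertices of $\cyl(A,h)$ which have a neighbour outside $\cyl(A,h)$. Let $\tau_n(A,h)$ be the maximal flow between these two parts in $\cyl(A,h)$. The \emph{flow constant} is
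$$\nu(v)=\lim_{n\to\infty}\frac{\EE\,\tau_n(A,h)}{n^{d-1}\H^{d-1}(A)} .$$
It depends neither on $A$ nor on $h$ \cite{RT}. We extend it to $\RR^d$ by homogeneity. Our main result is the following.

\begin{thm}\label{cyl}
Let $\Delta_n=\tau_n(A,h)-\nu(v)\H^{d-1}(A)\,n^{d-1}$. The bounds
$$\EE\Delta_n=O(e_n)\qquad\text{and}\qquad\Delta_n=O(e_n)\quad\text{a.s.}$$
hold for all $A$ orthogonal to $v$ and all $h>0$ in each of the following cases.
\begin{itemize}
\item[(i)] For every unit vector $v$, with $e_n=n^{d-2+1/d}$.
\item[(ii)] For almost every unit vector $v$, with
$$e_n=n^{6/5}\ \text{ if }d=3,\qquad e_n=n^2\log n\ \text{ if }d=4,\qquad e_n=n^{d-2}\ \text{ if }d\ge5 .$$
\end{itemize}
If $d\ge5$, the exceptional set in (ii) has Hausdorff dimension at most $d-2+\frac1{d-3}$.
\end{thm}

The number of edges along the rim of $A$ is of order $n^{d-2}$, so this is the precision to which $\tau_n$ is defined. The next theorem shows that the same relative error $1/n$ is really present in a formula which involves no discretisation. On $\ZZ^d$, let $t_i(x)$ be the capacity of the edge $\langle x,x+e_i\rangle$ and let $D_iu(x)=u(x+e_i)-u(x)$. For $p\in\RR^d$ set
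$$\T_n(p)=\min\Big\{\sum_{x\in\{0,\dots,n-1\}^d}\sum_{i=1}^dt_i(x)|D_iu(x)|\ \Big|\ u(x)=p\cdot x\text{ on the boundary of }\{0,\dots,n\}^d\Big\}.$$
The level sets of a minimiser are minimal cutsets, anchored on the hyperplanes orthogonal to $p$.

\begin{thm}\label{cell}
Suppose that $d\ge5$ and that $\Lambda$ is not a Dirac mass. For almost every $p$ there exist $c,C>0$ such that
$$\forall n\ge1\qquad \frac cn\le\frac{\EE\,\T_n(p)}{n^d}-\nu(p)\le\frac Cn .$$
\end{thm}

We turn to the setting of Cerf and Th\'eret \cite{CT}. Let $\O$ be a bounded connected Lipschitz domain, whose boundary $\G$ lies in a finite union of transverse oriented $C^1$ hypersurfaces. Let $\G^1,\G^2$ be non empty open subsets of $\G$ at positive distance from each other. Let $Z$ be the union of their relative boundaries in $\G$, and assume that $\H^{d-1}(Z)=0$. Let $\O_n$ be the set of the $x\in\ZZ^d/n$ with $d_\infty(x,\O)<1/n$. Let $\G^i_n$ be the set of the $x\in\O_n$ having a neighbour outside $\O_n$ and such that $d_\infty(x,\G^i)<1/n\le d_\infty(x,\G^{3-i})$. Let $\phi_n$ be the maximal flow from $\G_n^1$ to $\G_n^2$ in $\O_n$. Theorem 1 of \cite{CT} states that $\phi_n/n^{d-1}$ converges a.s. to a constant $\phi_\O$, the value of a continuous min-cut problem.

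\begin{thm}\label{dom}
Suppose in addition that the $s$-neighbourhood of $Z$ has volume $O(s^2)$ as $s\to0$. Then
$$\frac{\EE\,\phi_n}{n^{d-1}}=\phi_\O+O(n^{-1/6})\qquad\text{and}\qquad\frac{\phi_n}{n^{d-1}}=\phi_\O+O(n^{-1/6})\quad\text{a.s.}$$
\end{thm}

\begin{rem}
These results leave some questions open. We expect the error $O(n^{d-2})$ for all $d\ge3$ and all $v$. We do not reach it for $d=3$, we miss it by a logarithm for $d=4$, and the exceptional set in Theorem \ref{cyl} may contain the coordinate axes. The exponent $1/6$ has not been optimised. Our assumption on $\Lambda$ is stronger than the exponential moment used in \cite{CT}.
\end{rem}

\section{Computation of $\nu$}

\subsection{Notations}

Until Section \ref{secdom} we work on $\ZZ^d$. The constants $c,C$ may change from line to line. They depend on $d,a,b$, and on the fixed geometric data when there are some. We write $\V(X,\ell)$ for the open Euclidean $\ell$-neighbourhood of $X$, and $|X|$ for the number of vertices in $X$.

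For a bounded set $P$, an edge is \emph{in} $P$ if both its endpoints are, and $\p P$ is the set of the vertices of $P$ having a neighbour outside $P$. We put
$$\E_P(u)=\sum_{\langle x,x+e_i\rangle\text{ in }P}t_i(x)|D_iu(x)| .$$
The coarea formula reads $\E_P(u)=\int_\RR\E_P(\one_{\{u>s\}})\,ds$.

Let $r$ be a power of $2$. An \emph{$r$-cube} is a set $rz+\{0,\dots,r-1\}^d$ with $z\in\ZZ^d$. The \emph{grid} $W_r$ is the set of the vertices having a coordinate congruent to $0$ or $-1$ modulo $r$. Thus $W_1=\ZZ^d$, $W_{2r}\subset W_r$, and an edge joining two distinct $r$-cubes has both its endpoints in $W_r$. A random field on $\ZZ^d$ is \emph{$r$-stationary} if it is a measurable function of the capacities which commutes with the translations of $r\ZZ^d$.

\subsection{Stationary streams}

We define
$$\bn(p)=\inf\Big\{\sum_{i=1}^d\EE\big[t_i(0)\,|p_i+D_iw(0)|\big]\ \Big|\ w\text{ bounded and $1$-stationary}\Big\}.$$
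This is a norm on $\RR^d$, with $a|p|_1\le\bn(p)\le b|p|_1$. We shall obtain $\bn=\nu$ in Section \ref{secproofs}. Let $\mathcal K$ be the set of the $m\in\RR^d$ such that $m\cdot q\le\bn(q)$ for all $q$. For each $p$, some $m\in\mathcal K$ satisfies $m\cdot p=\bn(p)$.

\begin{lem}\label{stream}
For $m\in\mathcal K$, there is a $1$-stationary field $\sigma=(\sigma_1,\dots,\sigma_d)$ such that
$$|\sigma_i(x)|\le t_i(x),\qquad\sum_i\big(\sigma_i(x)-\sigma_i(x-e_i)\big)=0,\qquad\EE\,\sigma(x)=m .$$
\end{lem}

\begin{proof}
Endow $L^1(\PP;\RR^d)$ with the norm $\sum_i\EE[t_i(0)|\xi_i|]$. On the subspace of the vectors $q+Dw(0)$, with $w$ bounded and $1$-stationary, the linear form $\xi\mapsto m\cdot\EE\xi$ has norm at most $1$. By the Hahn--Banach theorem there is a random vector $\sigma(0)$ with $|\sigma_i(0)|\le t_i(0)$ and $\EE[\sigma(0)\cdot(q+Dw(0))]=m\cdot q$ for all $q,w$. We extend it by stationarity. The choice $w=0$ gives its mean, and the choice $q=0$ gives its divergence.
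\end{proof}

Given such a stream, the \emph{excess} of a function $u$ on the edge $e=\langle x,x+e_i\rangle$ is
$$X_e(u)=t_i(x)|D_iu(x)|-\sigma_i(x)D_iu(x)\ \ge0 .$$
If $u=u'$ on $\p P$, a summation by parts gives
\begin{equation}\label{flux}
\E_P(u)=\sum_{\langle x,x+e_i\rangle\text{ in }P}\sigma_i(x)D_iu'(x)+\sum_{e\text{ in }P}X_e(u).
\end{equation}
Along an edge, the increment of a minimum of finitely many functions lies between the increments of two of them. The excess being a convex function of the increment,
\begin{equation}\label{min}
X_e\big(\min_ju_j\big)\le\sum_jX_e(u_j).
\end{equation}

\subsection{Regular directions}

Let $\beta\in[0,1]$. We call $p\neq0$ \emph{$\beta$-regular} with constant $K$ if there is $m\in\mathcal K$ such that
\begin{equation}\label{reg}
\bn(p+q)-m\cdot(p+q)\le K|q|^{1+\beta}\qquad\text{for all }|q|\le1 .
\end{equation}
In particular $m\cdot p=\bn(p)$. Every $p$ is $0$-regular, with a constant depending only on $d$ and $b$.

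\begin{lem}\label{dim}
The unit vectors which are not $\beta$-regular form a set of zero $\H^{d-2+\beta}$ measure.
\end{lem}

\begin{proof}
The Laplacian $\mu$ of the convex function $\bn$ is a Radon measure. Hence, for $\H^{d-1+\beta}$-almost every $p$, we have $\mu(B(p,s))=O(s^{d-1+\beta})$ as $s\to0$ (\cite{Ma}, Theorem 6.9). Fix such a $p$ and $m\in\mathcal K$ with $m\cdot p=\bn(p)$. The left-hand side of \eqref{reg} is a nonnegative convex function of $q$ vanishing at $0$. Its mean over the sphere of radius $\delta$ is
$$c_d\int_0^\delta\mu(B(p,s))\,s^{1-d}\,ds=O(\delta^{1+\beta}).$$
By subharmonicity, so is its supremum over $B(0,\delta/2)$, and $p$ is $\beta$-regular. The remaining points form a cone. We conclude by slicing this cone with the spheres centered at $0$ (\cite{Fe}, 2.10.25).
\end{proof}

\section{State of the art}

\subsection{Existing results}

Laws of large numbers for maximal flows were proved by Kesten \cite{Ke}, Zhang \cite{Zh} and Rossignol and Th\'eret \cite{RT} in cylinders, and by Cerf and Th\'eret \cite{CT} in domains. These proofs identify the limit by subadditivity, symmetry or compactness, and give no speed.

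The deviation of a flow from its \emph{mean} is better understood. Its variance is $O(n^{d-1})$; see Bach and Ruf \cite{BR} for estimates of this type in the homogenization of partitions. Dembin and Garban \cite{DG} gained a factor $\log n$ for the flow from the top to the bottom of a straight cylinder with two-valued capacities. Such bounds say nothing on the distance from the mean to the limit, which is our subject.

In the plane, cutsets are dual paths, and Alexander \cite{Al} proved that this distance is $O(n^{1/2}\log n)$. Exponents below $1/2$ have recently been obtained for paths in rotationally invariant media, by Basu, Sidoravicius and Sly \cite{BSS} for the variance and by Armstrong and Bou-Rabee \cite{AB} for the full error. For $d\ge4$, Bassan, Gilboa and Peled \cite{BGP} proved that the minimal cutset orthogonal to a coordinate axis is localised when $\Lambda$ is sufficiently concentrated. Their method is perturbative and uses the direction. The quantitative homogenization theory of Armstrong and Smart \cite{AS} requires a uniformly convex energy, which $\E_P$ is not. We know of no earlier speed of convergence for flows on $\ZZ^d$, $d\ge3$, at arbitrary disorder.

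\subsection{Sketch of the proof}

The lower bound on $\EE\tau_n$ follows from Lemma \ref{stream}. For the upper bound we must anchor a nearly minimal surface along a prescribed rim, at a bounded cost per unit area of the rim, although this surface may be rough.

\medskip\noindent{\bf First step:} We take a huge minimal cutset and record its position on the grid $W_r$, with precision $H$. This record has entropy $1/(rH^{d-2})$ per unit area. By concentration, imposing the record obtained from an independent environment costs only the square root of this entropy. This idea comes from Alexander's method \cite{Al}. We use it in the information theoretic form of Russo and Zou \cite{RZ}.

\medskip\noindent{\bf Second step:} The imposed position is not flat. We average the resulting surfaces over the record and over all translations. By convexity the energy does not increase. By translation invariance we get a real valued function which is surely within $O(H)$ of a linear function on $W_r$.

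\medskip\noindent{\bf Third step:} Two such functions whose slopes differ by $\delta$ must cross within a distance of order $H/\delta$, and by \eqref{min} we can pass from one to the other for free. We leave the boundary by switching successively to flatter and flatter functions. The only price is the tilt, which is $O(\delta^2)$ per unit area in almost every direction. The costs of the successive scales are summable when $d\ge5$.

\medskip
Some classical tools are borrowed from the study of minimal surfaces in periodic media: density estimates and minima of minimisers \cite{CL}, and the real valued cell problem with its dual fields \cite{ChT}.

\section{Almost optimal functions pinned on a grid}

\begin{lem}\label{info}
For each $Y$ in a finite set, let $T(Y)$ be the smallest capacity in a given non empty finite family of sets of at most $J$ edges. Then
\begin{equation}\label{conc}
\PP\big(|T(Y)-\EE T(Y)|\ge s\big)\le Ce^{-cs^2/J}.
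\end{equation}
Moreover, let $\mathbf Y$ be an index which is a function of the capacities, with law $\pi$ and Shannon entropy $\Ent(\mathbf Y)$. Then
\begin{equation}\label{inf}
\sum_Y\pi(Y)\,\EE T(Y)\le\EE\big[T(\mathbf Y)\big]+C\sqrt{J\Ent(\mathbf Y)} .
\end{equation}
\end{lem}

\begin{proof}
The variable $T(Y)$ is a concave $\sqrt J$-Lipschitz function of bounded independent variables, so \eqref{conc} is Talagrand's inequality \cite{Ta}. Therefore $R(Y)=\EE T(Y)-T(Y)$ satisfies $\EE e^{\lambda R(Y)}\le e^{C\lambda^2J}$ for $\lambda>0$, and
$$\EE\big[\pi(\mathbf Y)e^{\lambda R(\mathbf Y)}\big]\le\sum_Y\pi(Y)\,\EE e^{\lambda R(Y)}\le e^{C\lambda^2J}.$$
Jensen's inequality gives $\lambda\,\EE R(\mathbf Y)\le\Ent(\mathbf Y)+C\lambda^2J$. We optimise over $\lambda$.
\end{proof}

\begin{prop}\label{pin}
There is $C_0=C_0(d,a,b)$ with the following property. Let $p\in\RR^d$, let $H\le r$ be powers of $2$, and set $\eps=(rH^{d-2})^{-1/2}$. There is a bounded $r$-stationary field $w$ such that $|w|\le C_0H|p|$ on $W_r$ and
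$$\frac1{r^d}\sum_{x\in\{0,\dots,r-1\}^d}\sum_i\EE\big[t_i(x)\,|p_i+D_iw(x)|\big]\le\bn(p)+C_0\eps|p| .$$
\end{prop}

\begin{proof}
By homogeneity we can take $|p|=1$. Let $N\ge r$ be a power of $2$, which will be chosen large at the end. Put $Q=\{-N,\dots,N\}^d$ and let $\mathfrak a\ge cN^{d-1}$ be the area of $[-N,N]^d\cap p^\perp$. Call $B\subset Q$ \emph{admissible} if it coincides with $\{p\cdot x>0\}$ on $\p Q$. Let $B_0$ be an admissible set minimising $\E_Q(\one_B)$, chosen measurably, and let $S_0$ be the set of the endpoints of the edges it cuts. Comparing with the flat cut, we see that $B_0$ cuts at most $J=CN^{d-1}$ edges.

\medskip\noindent{\bf $\bullet$ Capacity of $B_0$.} We claim that, as $N\to\infty$,
\begin{equation}\label{big}
\EE\,\E_Q(\one_{B_0})\le\mathfrak a\,(\bn(p)+o(1)).
\end{equation}
Let $w'$ be bounded and $1$-stationary. For $s\in[0,\sqrt N]$, the set $\{p\cdot x+w'>s\}\cap Q$ becomes admissible after a change of $o(N^{d-1})$ vertices. These level sets cut only edges based in a slab containing $(1+o(1))\,\mathfrak a\sqrt N$ vertices of $Q$. We average over $s$ with the coarea formula and we optimise over $w'$, which gives \eqref{big}.

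\medskip\noindent{\bf $\bullet$ Size of $S_0$ at scale $\ell$.} We claim that
\begin{equation}\label{mink}
|\V(S_0,\ell)|\le C\ell N^{d-1}\qquad\text{for }1\le\ell\le dN .
\end{equation}
The points of $S_0$ within distance $4d\ell$ of $\p Q$ contribute at most this amount. Consider a cut edge further inside, and its endpoint $x\in B_0$. For $j\le\ell$, let $B^j$ be the part of $B_0$ within $L^\infty$ distance $j$ of $x$. At most $|B^{j+1}|-|B^j|$ edges join $B^j$ to $B_0\smallsetminus B^j$. Removing $B^j$ from $B_0$ does not lower the capacity, so at most $b/a$ times this number of edges join $B^j$ to the complement of $B_0$. The isoperimetric inequality gives
$$|B^{j+1}|-|B^j|\ge c|B^j|^{(d-1)/d},$$
whence $|B^j|\ge cj^d$. The same holds for the complement of $B_0$ around the other endpoint. By the relative isoperimetric inequality, at least $c\ell^{d-1}$ cut edges lie within $L^\infty$ distance $\ell+1$ of $x$. There are at most $J$ cut edges, so these points of $S_0$ can be covered by $CJ/\ell^{d-1}$ balls of radius $C\ell$. This proves \eqref{mink}.

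\medskip\noindent{\bf $\bullet$ The record and its entropy.} For $y\in\ZZ^d$, let $B_y$ and $S_y$ be the corresponding sets for the problem translated to $Q+y$, in the same environment. A cube is \emph{empty} if it misses $B_y$, \emph{full} if it meets $B_y$ and misses $(Q+y)\smallsetminus B_y$, and \emph{mixed} otherwise. A mixed cube meets $S_y$. The \emph{record} $\mathbf Y_y$ is the list of the states of the $H$-cubes meeting $W_r$.

The record can be read from the following word. We write the states of the $N$-cubes meeting $Q+y$; there are at most $4^d$ of them. Then, going down the scales, for each mixed cube of side at least $2H$ which meets $W_r$, we write the states of its $2^d$ children. This is a prefix code, so $\Ent(\mathbf Y_y)$ is at most $C$ times its mean length.

A mixed $\ell$-cube meeting $W_r$ is contained in $\V(S_y,d\ell)\cap\V(W_r,d\ell)$. The set $S_y$ has the law of $S_0+y$, and $\V(W_r,d\ell)$ is $r\ZZ^d$-periodic with density at most $C\ell/r$. By \eqref{mink}, the mean number of such cubes, averaged over $y\in\{0,\dots,r-1\}^d$, is at most $CN^{d-1}/(r\ell^{d-2})$. Since $d\ge3$, summing over the powers of two $\ell\in[H,N]$ gives
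\begin{equation}\label{ent}
\frac1{r^d}\sum_{y\in\{0,\dots,r-1\}^d}\Ent(\mathbf Y_y)\le CN^{d-1}\eps^2 .
\end{equation}

\medskip\noindent{\bf $\bullet$ Imposing an independent record.} Let $Y$ be a possible value of $\mathbf Y_y$. Among the admissible sets of $Q+y$ which have record $Y$ and cut at most $J$ edges, let $B_y(Y)$ be one of smallest capacity. We make these choices measurably and compatibly with the translations of $r\ZZ^d$. We define
$$f_y(x)=\sum_Y\PP(\mathbf Y_y=Y)\,\one_{B_y(Y)}(x),\qquad\bar f_y(x)=\PP(x\in B_y).$$
The sets $B_y(\mathbf Y_y)$ and $B_y$ have the same capacity. By convexity, \eqref{inf}, \eqref{big} and \eqref{ent},
\begin{equation}\label{en}
\frac1{r^d}\sum_{y\in\{0,\dots,r-1\}^d}\EE\,\E_{Q+y}(f_y)\le\mathfrak a\,\big(\bn(p)+o(1)+C\eps\big).
\end{equation}
The difference $f_y-\bar f_y$ vanishes on $\p Q+y$ and outside $Q+y$. If $x\in W_r$, the record tells whether $x$ belongs to the set, unless the $H$-cube of $x$ is mixed. Hence, for all values of the capacities,
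\begin{equation}\label{pt}
|f_y(x)-\bar f_y(x)|\le\PP\big(x\in\V(S_y,dH)\big)\qquad\text{for }x\in W_r .
\end{equation}

\medskip\noindent{\bf $\bullet$ Averaging over the translations.} Set
$$w=\frac1{\mathfrak a}\sum_{y\in\ZZ^d}(f_y-\bar f_y).$$
This field is bounded and $r$-stationary. By \eqref{pt} and \eqref{mink}, on $W_r$ we have $|w|\le\EE|\V(S_0,dH)|/\mathfrak a\le CH$.

Let $\sum'_y$ denote the sum over the $y$ such that $\langle x,x+e_i\rangle$ is in $Q+y$. Since $\bar f_y(x)=\bar f_0(x-y)$, the number $p'_i=\mathfrak a^{-1}\sum'_yD_i\bar f_y(x)$ does not depend on $x$. It is $\mathfrak a^{-1}$ times the sum of the increments of $\bar f_0$ over all the edges of $Q$ in direction $i$. This sum telescopes along each line. Up to sign, it counts the lines crossing $p^\perp$ inside $Q$, so $p'_i=p_i+O(1/N)$. Finally
$$p'_i+D_iw(x)=\frac1{\mathfrak a}{\sum_y}'D_if_y(x).$$
We take absolute values, multiply by $t_i(x)$, take expectations and sum over $i$ and $x\in\{0,\dots,r-1\}^d$. By $r$-stationarity we may instead restrict $y$ to this cube and let $x$ be free. Then \eqref{en} bounds the mean energy of $p'+Dw$ per site by $\bn(p)+o(1)+C\eps$. Replacing $p'$ by $p$ costs $O(1/N)$. We conclude by taking $N$ large.
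\end{proof}

\section{Anchoring along a polyhedral boundary}

\subsection{The multiscale construction}

For a compact convex polytope $P$, let
$$\T(P,p)=\min\{\E_P(u)\mid u(x)=p\cdot x\text{ on }\p P\}.$$
For $\beta\in[0,1]$ and $R\ge2$, we put
$$\gamma=\frac{1-\beta(d-3)}{d+2\beta},\qquad\omega_\beta(R)=\sum_{0\le k\le\log_2R}2^{k\gamma}.$$

\begin{thm}\label{tent}
Let $p$ be a $\beta$-regular unit vector with constant $K$. If $P$ has at most $2d$ facets and diameter at most $R$, then
$$\EE\,\T(P,p)\le\bn(p)\,\L^d(P)+C(1+K)\,R^{d-1}\omega_\beta(R),$$
where $C$ depends only on $d,a,b$.
\end{thm}

\begin{proof}
Let $m$ be as in \eqref{reg}. Excesses are computed with a stream $\sigma$ of mean $m$. For each facet $F$, let $n_F$ be its inner unit normal, and let $\ell_F$ be the affine function with gradient $n_F$ which vanishes on $F$. Put $\ell=\min_F\ell_F$. Inside $P$, this is the distance to the boundary. We set
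$$\alpha=\frac{1+2\beta}{d+2\beta}\le\frac35,\qquad\delta_k=2^{-k(1-\alpha)},\qquad L=50C_0+10(\sqrt d+1),$$
and we let $H_k$ be the largest power of $2$ not exceeding $2^{k\alpha}$. This choice of $\alpha$ ensures that
\begin{equation}\label{bal}
(2^kH_k^{d-2})^{-1/2}\le C\delta_k^{1+\beta}\qquad\text{and}\qquad2^k\delta_k^{1+\beta}=2^{k\gamma}.
\end{equation}

\medskip\noindent{\bf $\bullet$ The pieces.} We define affine functions $g_k$ of slope $\delta_k$ on $\RR$ as follows: $g_0(s)=s$, and $g_k$ agrees with $g_{k-1}$ at the point $\frac32L2^k$. Let $w_{k,F}$ be given by Proposition \ref{pin} for the slope $p+\delta_kn_F$, with $r=2^k$ and $H=H_k$. Put
$$u_{k,F}(x)=p\cdot x+g_k(\ell_F(x))+w_{k,F}(x),\qquad u_k=\min_Fu_{k,F}.$$
Then
\begin{equation}\label{close}
|u_k(x)-p\cdot x-g_k(\ell(x))|\le2C_02^{k\alpha}\qquad\text{for }x\in W_{2^k}.
\end{equation}
The stream is divergence free and $w_{k,F}$ is $2^k$-stationary, so the sum of $\EE[\sigma\cdot Dw_{k,F}]$ over a $2^k$-cube vanishes. By Proposition \ref{pin}, the mean excess of $u_{k,F}$ per site of such a cube is at most
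$$\bn(p+\delta_kn_F)-m\cdot(p+\delta_kn_F)+2C_0(2^kH_k^{d-2})^{-1/2}.$$
By \eqref{min}, \eqref{reg} and \eqref{bal}, it follows that for every $2^k$-cube $Q$,
\begin{equation}\label{exc}
\sum_{x\in Q}\sum_i\EE X_{\langle x,x+e_i\rangle}(u_k)\le C(1+K)\,2^{kd}\delta_k^{1+\beta}.
\end{equation}

\medskip\noindent{\bf $\bullet$ Consecutive pieces cross.} For $k\ge1$, let $P_k$ be the union of the $2^k$-cubes containing a vertex where $\ell\ge L2^k$. Let $I_k$ be the set of the endpoints of the edges leaving $P_k$. Then $I_k\subset W_{2^k}$, and
$$0.9\,L2^k\le\ell\le1.1\,L2^k\qquad\text{on }I_k .$$
The sets $P_k$ decrease, and $P_k$ contains $I_{k+1}$. They are empty when $2^k>R$. We have
$$g_k(s)-g_{k-1}(s)=(\delta_{k-1}-\delta_k)\big(\tfrac32L2^k-s\big),\qquad2^k(\delta_{k-1}-\delta_k)\ge0.3\cdot2^{k\alpha}.$$
Thus $g_k(\ell)-g_{k-1}(\ell)$ is at least $4C_02^{k\alpha}$ on $I_k$, and at most $-4C_02^{k\alpha}$ on $I_{k+1}$. The bound \eqref{close} applies to both $u_{k-1}$ and $u_k$ on these two sets. Therefore
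\begin{equation}\label{cross}
u_{k-1}\le u_k\ \text{ on }I_k,\qquad u_k\le u_{k-1}\ \text{ on }I_{k+1}.
\end{equation}

\medskip\noindent{\bf $\bullet$ Gluing.} We define $U$ on the vertices of $P$ by
$$U=u_0\ \text{ outside }P_1,\qquad U=\min(u_{k-1},u_k)\ \text{ on }P_k\smallsetminus P_{k+1},\quad k\ge1 .$$
By \eqref{cross}, $U=u_{k-1}$ at both endpoints of any edge leaving $P_k$. So \eqref{min} applies on every edge of $P$. The piece $u_k$ is involved only if $2^k\le R$, and only on edges based where $\ell\le5L2^k$. This part of $P$ is covered by $C(R/2^k)^{d-1}$ of the $2^k$-cubes. By \eqref{exc} and \eqref{bal},
$$\sum_{e\text{ in }P}\EE X_e(U)\le C(1+K)R^{d-1}\sum_{2^k\le R}2^k\delta_k^{1+\beta}=C(1+K)R^{d-1}\omega_\beta(R).$$
On $\p P$ we have $U=u_0$, so $|U(x)-p\cdot x|\le C$ by \eqref{close}. We replace $U(x)$ by $p\cdot x$ at these $O(R^{d-1})$ vertices, which changes the total excess by $O(R^{d-1})$. We then apply \eqref{flux} with $u'(x)=p\cdot x$. There are $\L^d(P)+O(R^{d-1})$ edges in $P$ in each direction, so the first sum in \eqref{flux} has mean $\bn(p)\L^d(P)+O(R^{d-1})$.
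\end{proof}

\subsection{Proofs of Theorems \ref{cyl} and \ref{cell}}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{cyl}]
We dilate the picture by $n$. Let $\mathcal C=\cyl(nA,nh)$, and let $z$ be the height above the hyperplane of $nA$ in the direction $v$.

\medskip\noindent{\bf $\bullet$ Lower bound.} Take $m\in\mathcal K$ with $m\cdot v=\bn(v)$. After a change of $O(n^{d-2})$ vertices, a set realising $\tau_n(A,h)$ coincides with $\{z>0\}$ on $\p\mathcal C$. The half-space cuts $|v_i|\H^{d-1}(A)n^{d-1}+O(n^{d-2})$ edges of $\mathcal C$ in direction $i$. By \eqref{flux} with $u'=\one_{\{z>0\}}$,
$$\EE\tau_n(A,h)\ge\bn(v)\H^{d-1}(A)\,n^{d-1}-Cn^{d-2}.$$

\medskip\noindent{\bf $\bullet$ Upper bound.} Suppose that $v$ is $\beta$-regular. Let $A'$ be $nA$ with a margin of width $b_0=2\sqrt d+2$ removed, and let $P=\cyl(A',nh/2)$. Let $u$ minimise $\E_P$ among the functions equal to $z$ on $\p P$. We extend it by $z$ outside $P$. By the coarea formula and Theorem \ref{tent}, there is a deterministic level $s$ with $|s|\le nh/2-b_0$ such that
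$$\EE\,\E_P(\one_{\{u>s\}})\le\frac{\EE\,\T(P,v)}{nh-2b_0}\le\bn(v)\H^{d-1}(A)\,n^{d-1}+Cn^{d-2}\omega_\beta(Cn).$$
Choose $y\in\ZZ^d$ with $|y-sv|\le\sqrt d$. The cylinder $\mathcal C+y$ contains $P$ and its neighbours. The set $\{u>s\}$ coincides with $\{z>s\}$ on $\p P$ and outside $P$. Hence it cuts only $O(n^{d-2})$ edges of $\mathcal C+y$ which are not in $P$, and it puts only $O(n^{d-2})$ vertices of $\p\mathcal C+y$ on the wrong side for the flow in $\mathcal C+y$. This flow has the law of $\tau_n(A,h)$, so
$$\EE\tau_n(A,h)\le\bn(v)\H^{d-1}(A)\,n^{d-1}+Cn^{d-2}\omega_\beta(Cn).$$

\medskip\noindent{\bf $\bullet$ Conclusion.} For $\beta=0$ we have $\gamma=1/d$. This proves that $\bn=\nu$ and gives (i) for the mean. For $\beta=1$ we have $\gamma=(4-d)/(d+2)$, which gives (ii) by Lemma \ref{dim}. If $d\ge5$, the function $\omega_\beta$ is bounded as soon as $\beta>1/(d-3)$, and Lemma \ref{dim} bounds the dimension of the exceptional set.

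A minimal cutset has $O(n^{d-1})$ edges. By \eqref{conc} and the Borel--Cantelli lemma,
$$\tau_n(A,h)-\EE\tau_n(A,h)=O\big(n^{(d-1)/2}\sqrt{\log n}\,\big)\quad\text{a.s.},$$
and this is $O(e_n)$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
We have $\T_n(p)\le\T([0,n]^d,p)$, so the upper bound holds whenever $p$ is $1$-regular. For the lower bound, take $m\in\mathcal K$ with $m\cdot p=\nu(p)$, and let $u$ realise $\T_n(p)$. The edges of the cube omitted in $\T_n(p)$ lie in its boundary. Thus \eqref{flux} shows that $\EE\T_n(p)-\nu(p)n^d$ is exactly the mean total excess of $u$ on the edges counted in $\T_n(p)$. For each $i$, at least $n^{d-1}$ of these edges are in direction $i$ and lie in the boundary, where $D_iu=p_i$. Therefore
$$\EE\T_n(p)-\nu(p)n^d\ge n^{d-1}\sum_i\EE\big[t_i(0)|p_i|-\sigma_i(0)p_i\big].$$
Suppose that no $p_i$ is zero and that the last sum vanishes. Then $\sigma_i=\sign(p_i)\,t_i$ a.s. for all $i$. Since $\sigma$ is divergence free, $\sum_i\sign(p_i)(t_i(0)-t_i(-e_i))=0$ a.s. This is impossible for independent non constant variables.
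\end{proof}

\section{Flow through a domain}\label{secdom}

We return to $\ZZ^d/n$ and prove Theorem \ref{dom}. Let $d_0=\dist(\G^1,\G^2)$ and $\G^0=\G\smallsetminus(\G^1\cup\G^2)$. For small $\rho>0$, we define
$$M(\rho)=\inf\Big\{\int_{\V(\O,\rho)}\nu(\nabla f)\ \Big|\ f:\RR^d\to[0,1]\text{ Lipschitz},\ f=1\text{ on }\V(\G^1,\rho),\ f=0\text{ on }\V(\G^2,\rho)\Big\}.$$
We fix a Lipschitz function $f_0:\RR^d\to[0,1]$ equal to $1$ on $\V(\G^1,d_0/4)$ and to $0$ on $\V(\G^2,d_0/4)$. It shows that $M(\rho)\le C$ and, by the coarea formula, that $\phi_n\le Cn^{d-1}$. In particular a minimal cutset has at most $J=Cn^{d-1}$ edges.

\begin{prop}\label{cauchy}
For all small enough $\eta>0$ and all $n\ge\eta^{-6}$,
$$\Big|\frac{\EE\,\phi_n}{n^{d-1}}-M(\eta^2)\Big|\le C\eta .$$
\end{prop}

First we notice that this implies Theorem \ref{dom}. Letting $n\to\infty$ with $\eta$ fixed, the theorem of Cerf and Th\'eret gives $|\phi_\O-M(\eta^2)|\le C\eta$. We then take $\eta=n^{-1/6}$. The almost sure statement follows from \eqref{conc}.

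In the proof of the proposition we put $\rho=\eta^2$. We let $\kappa$ be a smooth probability density supported in $B(0,\rho/4)$, with $|\nabla^j\kappa|\le C\rho^{-d-j}$ for $j\le2$.

\subsection{Upper bound}

Let $f$ realise $M(\rho)$ up to $\eta$, and let $g=f*\kappa$. We triangulate $\RR^d$ by the standard simplices of mesh $\eta^3$ and keep those meeting $\V(\O,\rho/4)$. Let $q_S$ be the gradient, on the simplex $S$, of the piecewise affine interpolation $\hat g$ of $g$. On $S$,
$$|q_S-\nabla g|\le C\eta^3\sup_S|\nabla^2g|\le C\eta^3\rho^{-d-1}\int_{\V(S,\rho/4)}|\nabla f| .$$
With Jensen's inequality, this gives
$$\sum_S\nu(q_S)\L^d(S)\le\Big(1+\frac{C\eta^3}\rho\Big)\int_{\V(\O,\rho)}\nu(\nabla f)\le M(\rho)+C\eta .$$
In each simplex we replace $\hat g$ by the function of least energy having the same boundary values. By Theorem \ref{tent} with $\beta=0$, its mean energy is at most
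$$n^{d-1}\nu(q_S)\L^d(S)\big(1+C(n\eta^3)^{-(d-1)/d}\big).$$
On the edges lying in no simplex, the function is still $\hat g$, and their total energy is at most $Cn^{d-1}(n\eta^3)^{-1}$. The new function equals $1$ on $\G^1_n$ and $0$ on $\G^2_n$, because $\hat g$ is constant on the simplices close to these sets. By the coarea formula, its energy is at least $\phi_n$. Since $n\eta^3\ge\eta^{-3}$, we get $\EE\phi_n\le n^{d-1}(M(\rho)+C\eta)$.

\subsection{Lower bound}

\noindent{\bf $\bullet$ Extension of the cut.} Let
$$G=\big\{y\in\O\cup\V(\G^1\cup\G^2,d_0/4)\ \big|\ \dist(y,\G^0)\ge3\rho\big\}.$$
Call $B\subset\O_n$ \emph{admissible} if it contains $\G^1_n$ and misses $\G^2_n$. Let $\tilde B$ be the union of $B$ and of the vertices outside $\O_n$ which are closer to $\G^1$ than to $\G^2$. Then every edge of $\V(G,2\rho)$ cut by $\tilde B$ is an edge of $\O_n$.

Indeed, an edge of $\V(G,2\rho)$ with an endpoint outside $\O_n$ is within $d_0/3$ of some $\G^i$, so it is not cut if both endpoints are outside. If one endpoint $x$ is in $\O_n$, the open $L^\infty$ ball of radius $1/n$ around $x$ meets both $\O$ and its complement. So it meets $\G$, necessarily in $\G^i$. Thus $x\in\G_n^i$, and again the edge is not cut.

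\medskip\noindent{\bf $\bullet$ A deterministic profile.} We partition the lattice into cubes of side comparable to $\eta^3$, and keep those meeting $\V(G,\rho)$. The \emph{profile} of $B$ is the union of the cubes in which $\tilde B$ has a strict majority. There are at most $\exp(C\eta^{-3d})$ profiles. We apply \eqref{inf} to the profile of a minimal cut. Since $n\ge\eta^{-6}$ and $d\ge3$, we obtain a deterministic profile $Y$ and a random admissible set $B$ with profile $Y$, cutting at most $J$ edges, such that
\begin{equation}\label{prof}
\EE\,\E_{\O_n}(\one_B)\le\EE\phi_n+C\sqrt{n^{d-1}\eta^{-3d}}\le\EE\phi_n+C\eta\,n^{d-1}.
\end{equation}
By the relative isoperimetric inequality in each cube, $\tilde B$ and $Y$ differ at no more than $C\eta^3n\cdot J$ vertices of $\V(G,\rho)$. We regard $Y$ as a union of solid cubes and we set $g(y)=\int_Y\kappa(x-y)\,dx$. If $y\in G$ and $\dist(y,\O)\ge2\rho$, then $g(y)=1$ or $g(y)=0$ according as $y$ is close to $\G^1$ or to $\G^2$.

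\medskip\noindent{\bf $\bullet$ Energy of the profile.} Fix $y\in G$. Choose $m\in\mathcal K$ with $m\cdot\nabla g(y)=\nu(\nabla g(y))$, and a stream $\sigma$ of mean $m$ on $\ZZ^d/n$. A summation by parts gives
$$\sum_{x,i}\kappa(x-y)\,t_i(x)\,|D_i\one_{\tilde B}(x)|\ge-\sum_{x,i}\one_{\tilde B}(x)\,\sigma_i\Big(x-\frac{e_i}n\Big)\Big[\kappa(x-y)-\kappa\Big(x-\frac{e_i}n-y\Big)\Big],$$
where $t_i$ and $D_i$ now refer to the edge $\langle x,x+e_i/n\rangle$. In the right-hand side we replace $\tilde B$ by $Y$. The error is at most $Cn^{-1}\rho^{-d-1}$ times the number of vertices of $B(y,\rho)$ where these two sets differ. As $Y$ is deterministic, the new sum has mean
$$n^{d-1}\Big(m\cdot\nabla g(y)+O\Big(\frac1{n\rho^2}\Big)\Big).$$
We take expectations and integrate over $y\in G$. The left-hand side is then at most $\EE\,\E_{\O_n}(\one_B)$, and the replacement errors add up to at most $C\eta^3J/\rho$. With \eqref{prof},
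\begin{equation}\label{G}
\int_G\nu(\nabla g)\le\frac{\EE\phi_n}{n^{d-1}}+C\eta .
\end{equation}

\medskip\noindent{\bf $\bullet$ Deformation of the domain.} We use two standard properties of Lipschitz domains.

First, two close points of $\G$ are joined in $\G$ by a path whose diameter is comparable to their distance. A path joining two of the sets $\G^0,\G^1,\G^2$ meets $Z$. So there is $c_1>0$ such that, if $\bar x\in\G$ and $\dist(\bar x,Z)\ge\eta/2$, the ball $B(\bar x,c_1\eta)$ meets only one of these three sets.

Second, there is a smooth vector field $\xi$, with $|\xi|\le1$, which is uniformly transverse to $\G$ and points outwards (\cite{Gr}, Lemma 1.5.1.9). Locally, $\one_\O$ is nonincreasing in all the directions close to $\xi$. Let $\varsigma$ be the signed distance to $\G$, positive outside $\O$. It follows that for some $c_2>0$,
$$\frac{\varsigma(x+s\xi(x))-\varsigma(x)}s\ge c_2\qquad\text{for $x$ close to $\G$ and $s\ne0$ small}.$$

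Let $\theta(x)$ be the truncation to $[-1,1]$ of
$$\frac2{c_1\eta}\big(\dist(x,\G^0)-\dist(x,\G^1\cup\G^2)\big),$$
with $\theta=1$ if $\G^0$ is empty. Put $L=4/c_2$ and $\Psi(x)=x+L\rho\,\theta(x)\xi(x)$. The map $\Psi-\mathrm{id}$ is $C\eta$-Lipschitz, so $\Psi$ is bi-Lipschitz with constant $1+C\eta$. We claim that $\Psi(x)\in G$ for every $x\in\V(\O,\rho)\smallsetminus\V(Z,\eta)$.

This is clear if $\dist(x,\G)\ge(L+3)\rho$. Otherwise, let $\bar x$ be a point of $\G$ closest to $x$; it satisfies $\dist(\bar x,Z)\ge\eta/2$.
\begin{itemize}
\item If $\bar x\in\G^0$, then $\theta(x)=-1$ and $\varsigma(\Psi(x))\le-3\rho$, so $\Psi(x)\in G$.
\item If $\bar x\in\G^1\cup\G^2$, then $\theta(x)=1$, and $\Psi(x)$ is within $C\rho$ of $\bar x$. Its distance to $\G^0$ is at least $c_1\eta/2$, so $\Psi(x)\in G$.
\end{itemize}
If moreover $x\in\V(\G^i,\rho)$ with $i\in\{1,2\}$, then $\bar x\in\G^i$ and $\varsigma(\Psi(x))\ge3\rho$. Thus $g(\Psi(x))$ equals $1$ for $i=1$ and $0$ for $i=2$.

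Finally, let $\zeta$ be a $(1/\eta)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $\V(Z,\eta)$ and to $0$ outside $\V(Z,2\eta)$. The function
$$f=(1-\zeta)\,g\circ\Psi+\zeta f_0$$
is a competitor for $M(\rho)$. By a change of variables and the hypothesis on $Z$,
$$M(\rho)\le(1+C\eta)\int_G\nu(\nabla g)+\frac C\eta\,\L^d\big(\V(Z,2\eta)\big)\le(1+C\eta)\int_G\nu(\nabla g)+C\eta .$$
Together with \eqref{G}, this ends the proof of Proposition \ref{cauchy}, and that of Theorem \ref{dom}.\hfill$\Box$

\end{document}
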